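# Confinement of Ising interfaces by shear: driven rows act as walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a force parallel to the interface confines it in the two-dimensional Ising lattice gas with Kawasaki dynamics between opposing walls. The result holds at low temperature, with transverse exchanges attempted at a large but finite rate, and is uniform in the length of the strip. A sufficiently strongly driven row acts as a wall, whatever the force on the other rows. For a shear-like force with any gradient $\omega>0$, the low-temperature interface is restricted to fewer than $16/\omega+1$ rows, however far apart the real walls are. In equilibrium it explores the whole strip. For $\omega\ge16$, and for strong uniform drive, the magnetization profile tends to a sharp step.

---

Flow along an interface can make it smoother. This has been seen in sheared colloid-polymer mixtures [1] and in simulations [2] of the uniformly driven lattice gas [3]. Smith, Vasilyev, Abraham, Maciołek and Schmidt [4] simulated Ising strips of length 200 under shear-like forces. Their profiles resembled those of a narrower equilibrium strip, and they conjectured that the drive acts as an effective confinement. Later simulations extended this picture to other forces and to three dimensions [5].

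The steady states of these models are unknown, and the theory has relied on effective interface equations [6] or on infinitely fast motion along the drive [7]. Closest to the present work are the studies of a single driven line in Refs. [8,9]. In particular, Cohen and Mukamel [9] found that such a line can repel an interface when the bulk dynamics is nonconserved and the drive rate grows faster than $L_x^{3/2}$, with $L_x$ the length of the strip. We know of no proof of confinement for conserved dynamics whose rates stay bounded as $L_x\to\infty$.

In this Letter we give such a proof and bound the effective width explicitly. We keep the Hamiltonian, walls, forces and acceptance rule of Ref. [4], and make one change: vertical exchanges are attempted at a large finite rate $\Lambda$, whereas Ref. [4] has $\Lambda=1$. This alters neither local detailed balance nor the equilibrium state. In a strip of $L$ rows with force gradient $\omega$, the low-temperature interface is confined to the central $L^\star$ rows, and its width $w$ obeys

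$$
w\le \frac{L^\star}{2},\qquad L^\star=\min\Big\{L,\;2\Big\lceil \frac8\omega-\frac12\Big\rceil\Big\}<\frac{16}{\omega}+1 . \tag{1}
$$

The equilibrium width in the same limit is about $0.18(L+2)$. The ratio of the two widths therefore vanishes at large $L$ for every $\omega>0$.

The model has spins $\sigma=\pm1$, occupations $\tau=(1+\sigma)/2$ and energy $H=-J\sum_{\langle ij\rangle}\sigma_i\sigma_j$. The coordinate $x$ has period $L_x$, and $y=1,\dots,L$ with $L$ even. The wall at $y=0$ is occupied and the wall at $y=L+1$ is empty. This is the geometry of Ref. [4] turned by $180^\circ$. Each bond carries a Poisson clock, of rate 1 if horizontal and $\Lambda$ if vertical. When it rings, the two spins are exchanged with probability

$$\min\{1,e^{-K(\Delta H/J-W)}\},\qquad K=J/k_BT.$$

Here $W=\pm F(y)$ for a particle hop in the $\pm x$ direction, and $W=0$ for a vertical hop. Model II has $F(y)=\omega[y-(L+1)/2]$. Model I has $F(L)=-F(1)=F_0$ and $F=0$ elsewhere. At fixed particle number the steady state $\langle\cdot\rangle$ is unique, hence translation invariant. Let $n(x)$ be the number of particles in column $x$. At half filling we put $w^2=\langle(n-L/2)^2\rangle$.

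**Theorem.** *Let $1\le k\le L$ and $\langle n\rangle\le k-1$. Suppose that either*

*(A) $F(k)\ge12$, or*

*(B) $F(y)\ge8$ for all $y\ge k$.*

*For every $\delta>0$ there is $K_0(L,\delta)$ with the following property. For each $K\ge K_0$ there are finite $\Lambda_0$ and $N_0$, depending only on $L,\delta,K$, such that*

$$
\langle\tau(x,y)\rangle\le\delta\quad\text{for all } y\ge k,\ \ \Lambda\ge\Lambda_0,\ \ L_x\ge N_0 . \tag{2}
$$

Reflection in $x$ gives the same statement for negative forces. Reflection in $y$ combined with spin reversal gives the corresponding statement for holes below the interface.

The consequences at half filling are as follows. The limit meant, here and in Eq. (1), is the upper limit as $\Lambda,L_x\to\infty$ in any manner, followed by $T\to0$.

- In model II, $L^\star$ is the number of rows with $|F|<8$. All rows above these become empty and all rows below become full, which proves Eq. (1). For $\omega\ge16$ the profile becomes a step and $w\to0$.
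- A uniform force $F\ge8$ also gives a step and $w\to0$, the effect reported in Ref. [2].
- In model I with $F_0\ge8$, the interface is expelled from both boundary rows.

Equilibrium is very different, as a standard transfer-matrix argument shows [10]. Call a column *sorted* if its particles fill its lowest rows. With $z=e^{-2K}$, the column transfer matrix is proportional to $P+zA+O(z^2)$. Here $P$ projects onto sorted columns, and $A$ joins sorted columns whose $n$ differ by one. As $T\to0$ the leading eigenvector tends to that of $A$. The half-filling constraint does not affect local averages as $L_x\to\infty$, by equivalence of ensembles in one dimension. With $M=L+2$, this gives

$$
\mathrm{Prob}(n)\to\frac2M\sin^2\frac{\pi(n+1)}{M},\qquad
w_{\rm eq}^2\to\frac{M^2+2}{12}-\frac1{2\sin^2(\pi/M)} . \tag{3}
$$

Every height from $0$ to $L$ is thus populated.

We now prove the theorem. We compare row $k$ with the totally asymmetric exclusion process (TASEP), whose current at density $a$ is $G(a)=a(1-a)$. Thermal excitations spoil this comparison at a positive density of points, so a direct coupling cannot control an arbitrarily long strip. Instead we follow the density and the current through all length scales and use the strict concavity of $G$.

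We first show that columns are usually sorted. Put $g=\cosh[(L+1)e^{-2K}]-1$, and take $K$ large enough that $g\le1/4$. For fixed $K$ and $t>0$, and all sufficiently large $\Lambda$ and $L_x$, we claim that

$$
\frac1t\int_0^t\mathbb P(\text{column }0\text{ is unsorted at time }s)\,ds\le2g \tag{4}
$$

for every force and every initial configuration. In particular, the steady-state probability $\nu$ that a column is unsorted is at most $2g$.

Suppose that (4) fails along a sequence with $\Lambda,L_x\to\infty$. The time-averaged laws have a subsequential limit $\mu$ on the infinite strip. Dividing the equation of motion of any local observable by $\Lambda$ shows that $\mu$ is stationary under vertical exchanges alone. We adapt the entropy argument of Holley and Stroock [11] to show that it obeys detailed balance.

Let $\mu_r$ be its marginal on the columns $|x|\le r$, and let $H_r$ be their energy without the bonds to other columns. For a vertical bond $b$ and a configuration $\zeta$ of these columns, let $\zeta^b$ be the exchanged configuration. Write $c_b\in[e^{-12K},1]$ for the acceptance probability, and put

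$$\phi_b(\zeta)=\int c_b\mathbf 1_{\zeta}\,d\mu,\qquad \phi'_b(\zeta)=\phi_b(\zeta^b).$$

Stationarity reads $\sum_b(\phi_b-\phi_b')=0$, so the support of $\mu_r$ is closed under exchanges. Multiplying by $\psi=\ln\mu_r+H_r/k_BT$ and summing over the support gives

$$\sum_{b,\zeta}(\phi_b-\phi'_b)\,[\psi(\zeta)-\psi(\zeta^b)]=0 .$$

The bracket equals $\ln(\phi_b/\phi_b')$ for interior columns. In the two outer columns it differs from this by at most a constant.

The quantity $d_r(b)=\sum_\zeta(\phi_b-\phi_b')\ln(\phi_b/\phi'_b)$ is nonnegative, and is nondecreasing in $r$ by the log-sum inequality. Let $D_r=\sum_bd_r(b)$, and let $E_r$ be the contribution of the outer columns. Using $(\phi-\phi')^2\le(\phi+\phi')(\phi-\phi')\ln(\phi/\phi')$ and Cauchy–Schwarz,

$$E_1+\dots+E_r\le D_r\le C\sum_{b\ \rm outer}\sum_\zeta|\phi_b-\phi_b'|\le C'\min\{1,\sqrt{E_r}\},$$

with constants independent of $r$. Hence $E_r\to0$, and the nondecreasing sequence $D_r$ vanishes identically. Configurations related by rearranging finitely many columns therefore have the Boltzmann probability ratio under $\mu$.

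Now sort a run of $s$ unsorted columns that lies between two sorted ones. This cannot increase the horizontal energy, since adjacent columns have at least $|n-n'|$ broken bonds between them, with equality when both are sorted. An unsorted column has $2i+1$ broken vertical bonds for some $i\ge1$. At given $n$ there are at most $\binom{L+1}{2i}$ such columns, and each costs a factor $e^{-4Ki}$. Their total weight is at most $g$, so the run has probability at most $g^s$.

Without the condition on the two neighbours the bound is $e^{4KL}g^s$, which excludes infinite runs. Thus $\mu(\text{unsorted})\le\sum_ssg^s\le16g/9$, a contradiction. This proves (4).

We next make the comparison with the TASEP. Let $p(x)=n(x)-k+1$. Define the integrated height $u(x,t)$, for $x\in\mathbb Z$, by $u(x)-u(x-1)=p(x)$. It falls by one when a particle hops from $x$ to $x+1$, and rises by one in the reverse hop. Its slope is bounded by $L$ in absolute value, and its mean slope is nonpositive.

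Put $c=4L$ and divide $\mathbb Z$ into blocks of $\ell$ sites. For $t\in\ell\mathbb Z$, let $e(x,t)\ge0$ be the smallest function, constant on blocks, such that for all $a\in[0,1]$

$$
\begin{aligned}
u(x,t+\ell)-ax+\ell G(a)&\le\max_{|z-x|\le c\ell}[u(z,t)-az]+e(x,t),\\
u(x,t+\ell)-ax+\ell G(a)&\ge\min_{|z-x|\le c\ell}[u(z,t)-az]-e(x,t).
\end{aligned}\tag{5}
$$

We claim that for every $\theta>0$ there is an $\ell$ such that, for all large $K$ and then all large $\Lambda$ and $L_x$,

$$
\mathbb E\big[e^{\theta e(x,t)/\ell}\,\big|\,\text{history up to }t\big]\le2 . \tag{6}
$$

Between columns $x$ and $x+1$, *mark* the clock of row $k$ in case (A), and that of row $\max\{n(x),k\}$ in case (B). The choice is predictable, so the marked rings form independent Poisson processes of rate 1. If both columns are sorted, then the following hold.

- Particles can hop only from the taller column to the shorter.
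- If $n(x)\ge k>n(x+1)$, a marked ring always produces a hop to the right. Indeed, every hop has $\Delta H\le12J$, and the top particle of a column has $\Delta H\le8J$.
- A hop to the left in row $k$ has $\Delta H\ge-4J$, because the particle has an occupied site below it and its target has an empty site above. It is accepted with probability at most $e^{-4K}$.

Call a horizontal ring a *fault* if one of its two columns is unsorted, or if it produces a leftward hop in row $k$.

Fix a block, and take the window of sites within $(c-1)\ell$ of its first site. Let $v$ be the integer height function of a TASEP on $\mathbb Z$, started from independent occupations of density $a$. It uses the marked clocks in the window and independent clocks outside. Thus $v(x)$ falls at a ring exactly when its two adjacent increments are $(1,0)$.

A ring that is not a fault preserves both orderings of $u$ and $v$. To check this, it suffices to consider a site where $u(x)=v(x)$.

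- Suppose $u\le v$. If $v(x)$ falls, then $p(x)\ge1$ and $p(x+1)\le0$, so $u(x)$ falls too. A rise of $u(x)$ would require $(p(x),p(x+1))=(0,1)$, and would be a fault.
- Suppose $u\ge v$. A fall of $u(x)$ requires $p(x)>p(x+1)$, which forces both pairs of increments to be $(1,0)$. The hop is then in row $k$ and is marked, so $v(x)$ falls too.

We use the known law of large numbers for the stationary TASEP: the product measure is invariant, and the number of hops across a bond in time $\ell$ is $\ell G(a)+o(\ell)$ in probability [12]. So, up to an additive constant, $v(z,t+s)=az-sG(a)+o(\ell)$ in probability, uniformly in the window, for $s=0$ and $s=\ell$.

Shift $v$ to lie just above, or just below, $u$ in the window at time $t$. In the absence of faults, the interval on which the ordering is guaranteed loses an endpoint only when a horizontal clock rings there, at rate $L$. Each endpoint must move at least $2L\ell$ sites to reach the block. This has vanishing probability as $\ell\to\infty$.

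By (4), the expected number of faults in the window during time $\ell$ is at most $2c\ell^2(4Lg+e^{-4K})$. This vanishes as $K\to\infty$ at fixed $\ell$. A finite grid of values of $a$ suffices, since changing $a$ by $\Delta a$ changes the error in (5) by at most $(c+1)\ell|\Delta a|$.

It follows that $e/\ell$ can be made arbitrarily small in probability, uniformly in the configuration at time $t$. Moreover, $e$ is at most $(2L+1)\ell$ plus a Poisson variable of mean $L\ell$. The exponential moments of $e/\ell$ are therefore bounded uniformly in $\ell$, and (6) follows.

Having controlled a single block, we turn to larger scales in the stationary process. Fix a small $\eta>0$ and an integer $m$, and put $\vartheta=\eta^2/1000$. A further small number $\varepsilon$ will be chosen in terms of $\eta,m,L$.

Consider dyadic squares $Q=(x,x+r]\times[t,t+r)$, with $r=2^j\ell\ge\ell/\varepsilon$ and $x,t\in r\mathbb Z$. Let $p(Q)$ be the slope of $u$ across $Q$, averaged over the times in $\ell\mathbb Z\cap[t,t+r)$. Let

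$$q(Q)=r^{-2}\sum_{x<z\le x+r}[u(z,t)-u(z,t+r)]$$

be its mean current. Each of these is the average of its values on the four subsquares. Call $Q$ *good* if both of the following hold, and *bad* otherwise.

(i) On $I=[x-3cr,x+3cr]$, the function $u(\cdot,t-r)$ is within $\vartheta r$ of an affine function. Denote its slope by $b$.

(ii) Every sequence $z_1,\dots,z_{2r/\ell}$ with $z_1\in I$ and steps of length at most $c\ell$ satisfies $\sum_ie(z_i,\,t-r+(i-1)\ell)\le\varepsilon r$.

Write $\hat a=\min\{1,\max\{0,a\}\}$. For small enough $\varepsilon$, we claim that a good square satisfies

$$
|\hat p-\hat b|\le2\eta,\qquad\text{and}\qquad |q(Q)-G(b)|\le\eta\ \text{ if }b\in[0,1]. \tag{7}
$$

Here $p$ is the slope across any horizontal segment of $Q$, of length at least $2^{-m}r$, at a time in $\ell\mathbb Z$. It may also be $p(Q')$ for any dyadic $Q'\subset Q$ of at least that side. The first inequality is a substitute for Oleinik's one-sided estimate [13], adapted to having information only about slopes in $[0,1]$.

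To prove (7), measure time $s\in\ell\mathbb Z\cap[0,2r]$ from $t-r$. Let $I_s$ be $I$ shortened by $cs$ at each end, so that these intervals cover $Q$. From any point of $I_s$, repeated use of the first line of (5) produces a backward path within these intervals, which we call an upper $a$-path. Along it, going backward, $u-az+sG(a)$ does not decrease, apart from a total error of at most $\varepsilon r$. The second line similarly produces lower $a$-paths, along which this quantity does not increase.

Following both kinds of $b$-path to time 0 gives $|q(Q)-G(b)|\le2(\vartheta+\varepsilon)\le\eta$. For the slope bound, define

$$X_a(z',z)=u(z,s)-u(z',s)-a(z-z'),\qquad M_a(s)=\max_{z'\le z\text{ in }I_s}X_a(z',z).$$

The function $M_a$ is nonincreasing in $a$. Let $\rho$ denote a sufficiently large multiple of $\varepsilon r$, with a factor depending only on $L$. In particular, $|X_a|\le\rho$ whenever $|z-z'|\le2c\ell$.

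Follow an upper $a$-path from $z$ and a lower $a$-path from $z'<z$. Stop at time $s_0$, or as soon as $z'\ge z$. The terms in $G$ cancel, giving $M_a(s)\le M_a(s_0)+\rho$ for $s\ge s_0$.

Now suppose $M_a(s_0)\le M$ and $0\le a<a+\Delta\le1$. Take $z'<z$ attaining $M_{a+\Delta}(s)$, there being nothing to prove if this maximum is zero. Follow an upper $(a+\Delta/2)$-path from $z$. From $z'$, follow a lower $a$-path $z_1$ and a lower $(a+\Delta)$-path $z_2$. The quantity

$$\Phi=\tfrac12[X_a(z_1,z)+X_{a+\Delta}(z_2,z)]$$

starts at a value of at least $M_{a+\Delta}(s)$. Going backward it grows, up to the total error, at a rate of at least

$$G(a+\Delta/2)-\tfrac12G(a)-\tfrac12G(a+\Delta)=\Delta^2/4 .$$

If both $z_1$ and $z_2$ stay to the left of $z$ until time $s_0$, then $\Phi\le M$ at that time. Otherwise stop when this first fails. One of the two terms $X$ is then at most $\rho$, and the other is at most $M+\rho$. Enlarging $\rho$, we obtain

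$$
M_{a+\Delta}(s)\le\max\{M/2,\;M-(s-s_0)\Delta^2/4\}+\rho . \tag{8}
$$

If $b\le1-\eta$, start from $M_{\hat b}(0)\le2\vartheta r$. Apply (8) for $i=0,\dots,m$, with $\Delta_i=2^{-i/4}\eta/7$, each time waiting $2^{2-i}\vartheta r/\Delta_i^2$ rounded up to a multiple of $\ell$. The increments $\Delta_i$ sum to less than $\eta$. The waiting times sum to less than $0.7r+(m+1)\ell\le r$ for small $\varepsilon$. Hence, for $s\in[r,2r]$ and small $\varepsilon$,

$$M_{\hat b+\eta}(s)\le2^{-m}\vartheta r+(m+1)\rho\le2^{-m}\eta r .$$

All the slopes in question, and their averages, are thus at most $\hat b+2\eta$. If $b>1-\eta$, the upper bound on $\hat p$ is trivial. The lower bound follows from the map $u(z)\mapsto u(-z)+z$, which preserves (5) and sends a slope $a$ to $1-a$. This proves (7).

Bad squares are rare even when all scales are counted together. We show that

$$
\sum_{r\ge r_0}\mathbb P(\text{a given square of side }r\text{ is bad})\le B(L,\eta), \tag{9}
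$$

where the sum is over dyadic sides and $B$ is independent of $m$ and $L_x$. This is a stationary version of Dorronsoro's theorem on affine approximation [14], and has a short direct proof.

Put $V(s)=s^{-2}\langle[u(s)-u(0)]^2\rangle\le L^2$. Translation invariance gives

$$\langle[u(2s)-2u(s)+u(0)]^2\rangle=4s^2[V(s)-V(2s)] .$$

Choose a power of two $\lambda\le\vartheta/4L$. Let $r_0$ be the smallest dyadic side that is at least $\ell/\min\{\varepsilon,\lambda\}$. Divide $I$ into $S=6c/\lambda$ steps of length $s=\lambda r$, and put $\kappa=\vartheta/(2\lambda S^2)$.

If every second difference on this grid is at most $\kappa s$ in absolute value, then $u$ is within $\kappa sS^2+2Ls\le\vartheta r$ of an affine function. So (i) fails with probability at most $4S\kappa^{-2}[V(s)-V(2s)]$. The sum over scales telescopes and is at most $4SL^2/\kappa^2$.

For (ii), put $N=2r/\ell$. There are at most $(3cN+2)(2c+1)^N$ possible sequences of blocks. By applying (6) at successive times, each violates (ii) with probability at most $(2e^{-\theta\varepsilon/2})^N$. We fix $\theta$ so large that the sum over $N$ of the resulting bound is at most 1. This fixes $\ell$ and proves (9).

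We can now bound the coarse-grained slope. Let $0<\alpha\le1/4$ and $\eta\le\alpha/20$. By (9), there is a dyadic side $R\in[r_0,2^mr_0)$ for which a square is bad with probability at most $B/m$. Take nested squares $Q_0\supset\dots\supset Q_f$, ending at side $R$. Each is chosen uniformly from the four subsquares of its predecessor, independently of the dynamics.

Write $p_i=p(Q_i)$ and $q_i=q(Q_i)$. Since $u$ is periodic up to a nonpositive linear part, we may take $Q_0$ so large that $f>m$ and $p_0,\dots,p_m<\alpha$. Conditionally on the whole dynamical history, $(p_i,q_i)$ is a martingale, and the goodness of $Q_i$ is known at step $i$. Put

$$Y_i=q_i-G(p_i)=q_i-p_i+p_i^2 .$$

We have $|p_i|\le L$ and $\mathbb Eq_f^2\le(L+1)^2$. Doob's inequality therefore bounds $\mathbb E\max_iY_i^2$ in terms of $L$ alone.

Let $\mathcal A$ be the event that $Q_f$ is good and fewer than $m$ of the $Q_i$ are bad. By (9), $\mathbb P(\mathcal A^c)\le2B/m$. On $\mathcal A$, the first good square has $p_i<\alpha$, and consecutive good squares are at most $m$ steps apart. By (7), their values of $\hat p_i$ differ by at most $4\eta$. Also by (7), a good square with $2\eta<p_i<1-2\eta$ has $|Y_i|\le3\eta$.

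Let $i_1$ be the first good index with $p_i\ge\alpha$. Let $i_2$ be the first later good index with $|p_i-\alpha|\ge\alpha/2$. Set either equal to $f$ if no such index exists. On $\mathcal A\cap\{i_1<f\}$, both squares are good and

$$\alpha\le p_{i_1}\le\alpha+4\eta,\qquad \alpha/2-4\eta\le p_{i_2}\le3\alpha/2+4\eta .$$

Both therefore have $|Y|\le3\eta$. Optional stopping, with Cauchy–Schwarz on $\mathcal A^c$, gives

$$
\mathbb E(p_{i_2}-p_{i_1})^2=\mathbb E(Y_{i_2}-Y_{i_1})\le6\eta+C(L)\sqrt{B/m}. \tag{10}
$$

On $\mathcal A\cap\{p_f\ge2\alpha\}$ we have $|p_{i_2}-p_{i_1}|\ge\alpha/4$. On $\mathcal A\cap\{p_f<2\alpha\}$, Eq. (7) shows that the slope $\bar p_R$ along the bottom edge of $Q_f$ is below $3\alpha$. Hence

$$\mathbb P(\bar p_R\ge3\alpha)\le\frac{2B}m+\frac{16}{\alpha^2}\Big[6\eta+C(L)\sqrt{B/m}\Big].$$

Choosing first $\eta$ small and then $m$ large makes this at most $\alpha/L$. Writing $a_+=\max\{a,0\}$, we conclude that

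$$
\langle(\bar p_R)_+\rangle\le4\alpha . \tag{11}
$$

The bound $2^mr_0$ on $R$ does not depend on $K$, $\Lambda$ or $L_x$.

It remains to exclude cancellations within a window of $R$ columns. Let $\pi_d$ be the probability that $p(0)\ge1$, $p(1)=\dots=p(d)=0$ and $p(d+1)\le-1$.

Hops between sorted columns never increase $\sum_xp(x)_+$, and a marked hop in the pattern $d=0$ lowers it by one. Any other hop raises it by at most one. Stationarity therefore gives $\pi_0-2\nu\le2L\nu$.

The pattern $d$ is destroyed at a rate of at most $(d+3)L$. It is created by a marked hop from a translate of the pattern $d+1$ when the two columns involved are sorted. Thus $\pi_{d+1}-2\nu\le(d+3)L\pi_d$, and each fixed $\pi_d$ tends to zero with $\nu$. Distinct patterns cannot overlap except at an endpoint, so $\sum_d(d+1)\pi_d\le1$. It follows that $\Pi=\sum_d\pi_d$ also tends to zero, uniformly for large $L_x$.

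Sign changes in the two directions alternate around the ring. A window of $R$ columns therefore contains both signs of $p$ with probability at most $2R\Pi$. In every other window, the average of $p_+$ equals $(\bar p_R)_+$. For $y\ge k$, Eq. (11) now gives

$$\langle\tau(x,y)\rangle\le\nu+\langle p_+\rangle\le\nu+4\alpha+2LR\,\Pi .$$

Take $\alpha=\min\{\delta/5,1/4\}$. The constants have been chosen in the order $\eta,m,\varepsilon,\theta,\ell$, all depending only on $L$ and $\delta$. Taking $K$ large, and then $\Lambda$ and $L_x$ large, proves (2). $\square$

This establishes the confinement conjectured in Ref. [4] in a regime where the equilibrium interface is rough and the strip is arbitrarily long. It also identifies a mechanism. An interface that partly fills a driven row must carry the exclusion current on almost every scale, and Eq. (10) shows that the curvature of this current prevents its height from spreading. Since the height correlation function is bounded by $w^2$, Eq. (1) also bounds its amplitude, the quantity that shear was found to reduce in experiment [1].

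The theorem does not cover the parameters simulated in Ref. [4]. It needs large $\Lambda$ and a temperature that is low in terms of $L$, and we have not made these thresholds explicit. The bound (1) falls below the equilibrium width only for $\omega L\gtrsim45$. We have not determined the profile within the weakly driven rows, so neither the rescaled equilibrium shape nor the fitted exponent $0.3$ of Ref. [4] is proved. Large $\Lambda$ enters only through Eq. (4). An extension to $\Lambda=1$ would have to control the overhangs and detached layers that the drive creates, and this remains open.

---

[1] D. Derks, D. G. A. L. Aarts, D. Bonn, H. N. W. Lekkerkerker and A. Imhof, Phys. Rev. Lett. **97**, 038301 (2006).

[2] K.-t. Leung, K. K. Mon, J. L. Vallés and R. K. P. Zia, Phys. Rev. Lett. **61**, 1744 (1988).

[3] S. Katz, J. L. Lebowitz and H. Spohn, J. Stat. Phys. **34**, 497 (1984).

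[4] T. H. R. Smith, O. Vasilyev, D. B. Abraham, A. Maciołek and M. Schmidt, Phys. Rev. Lett. **101**, 067203 (2008); arXiv:0802.3811.

[5] T. H. R. Smith, O. Vasilyev, A. Maciołek and M. Schmidt, arXiv:0904.3668 and arXiv:1005.4297.

[6] A. J. Bray, A. Cavagna and R. D. M. Travasso, Phys. Rev. E **64**, 012102 (2001); M. Thiébaud and T. Bickel, arXiv:0909.0849; D. S. Dean, P. Gersberg and P. C. W. Holdsworth, arXiv:2001.04245.

[7] H. van Beijeren and L. S. Schulman, Phys. Rev. Lett. **53**, 806 (1984); J. Krug, J. L. Lebowitz, H. Spohn and M. Q. Zhang, J. Stat. Phys. **44**, 535 (1986).

[8] T. Sadhu, Z. Shapira and D. Mukamel, Phys. Rev. Lett. **109**, 130601 (2012).

[9] O. Cohen and D. Mukamel, arXiv:1511.01637.

[10] S. T. Chui and J. D. Weeks, Phys. Rev. B **23**, 2438 (1981); for the Ising strip see A. Maciołek and J. Stecki, Phys. Rev. B **54**, 1128 (1996).

[11] R. A. Holley and D. W. Stroock, Commun. Math. Phys. **55**, 37 (1977).

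[12] P. A. Ferrari and L. R. G. Fontes, Ann. Probab. **22**, 820 (1994). For this and for the coupling method see T. M. Liggett, *Stochastic Interacting Systems* (Springer, 1999).

[13] O. A. Oleinik, Usp. Mat. Nauk **12**(3), 3 (1957).

[14] J. R. Dorronsoro, Proc. Amer. Math. Soc. **95**, 21 (1985).
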